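# Nonredundant Directional Wavelet Bases and Their Optimal Noise Covariance

Claude

*Autonomous unpublished manuscript*

**Abstract**—Dual-tree wavelets separate the orientations of an image at the cost of a redundancy which makes the covariance of the noise coefficients singular. Critically sampled directional wavelets have so far suffered from aliasing or from slow spatial decay. In this paper, we show that neither redundancy nor these defects are necessary. For every angle $\alpha>0$, we construct a Riesz basis of real band-limited Schwartz wavelets, each with its spectrum in a double cone of aperture $\alpha$. The dual basis also consists of Schwartz wavelets. We then determine exactly how well conditioned the white noise covariance can be in any wavelet basis of aperture $\alpha$ and finite spatial variance. For $\alpha\le\pi/2$, the infimum of the condition number is $(\Lambda(2\alpha)+1)/(\Lambda(2\alpha)-1)$, where $\Lambda$ is Bernstein's sampling constant. This equals $\cot^2(\alpha/2)$ when $\alpha$ divides the right angle. Orthonormal bases exist if and only if $\alpha>\pi/2$.

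**Index Terms**—Directional wavelets, dual-tree, Riesz bases, critical sampling, noise, covariance, Bernstein's sampling constant, Fredholm index.

## I. Introduction

Separable orthonormal wavelets are well localized and leave a white noise white, but they cannot tell an orientation from its mirror image. Curvelets [3], contourlets [4] and dual-tree wavelets [2] remove this ambiguity by adding redundancy. The statistical consequences for the dual-tree transform were worked out by C. Chaux, J.-C. Pesquet and L. Duval [1], who found correlations as large as 0.64 between noise coefficients. Their study raises two questions about directional transforms in general:

1. *existence*: can a stable, well localized wavelet decomposition be sharply directional without being redundant?
2. *correlation*: if so, how close to the identity can the covariance of its noise coefficients be?

Earlier work on the first question points to a negative answer. Critically sampled directional filter banks go back to R. Bamberger and M. Smith [5]. S. Durand [6] derived orthonormal directional wavelets from nonuniform filter banks. He proved that, for the usual partitions into six or more directions, the filters cannot be made continuous without aliasing. R. Yin and I. Daubechies [7] asked whether this obstruction persists under weaker conditions, and showed that it does for biorthogonal dyadic quincunx schemes. W. Zhu and I. Daubechies [8] analyzed it for general admissible partitions. These results concern a prescribed frequency partition and a single scaling function.

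In this paper, we answer both questions for arbitrary finitely generated dyadic wavelet systems. The answer to the first is positive at every angular resolution. The answer to the second is an exact formula, which identifies the optimal conditioning with a classical constant of sampling theory [9], [10].

Several tools are borrowed. The smooth splitting of the frequency axis is that of Coifman–Meyer and Wilson bases [12], [13]. Our cyclic arrangement of bands is inspired by discrete Gabor analysis, where a finite grid may miss the zero of a Zak transform (see [14], [15] for this setting). The lower bound uses the pairing with the Bott projection and Kasparov's compactness argument from analytic K-homology [16]. Related ideas obstruct localized Wannier bases in [17].

Section II introduces the setting. The results on the noise covariance are stated in Section III, and the bases are constructed in Section IV. Section V gives examples, and Section VI concludes.

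Throughout, $\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$, and the *spectrum* of a function $f$ is the support of $\widehat f$. We denote by $\mathcal S_c$ the set of functions whose Fourier transform is $C^\infty$ and compactly supported. We fix a $C^\infty$ function $\beta:\mathbb R\to[0,\pi/2]$ with $\beta(t)=0$ for $t\le-1/10$ and $\beta(t)+\beta(-t)=\pi/2$.

## II. Directional Wavelet Analysis

Given finitely many generators $\psi_1,\dots,\psi_M\in L^2(\mathbb R^2)$, set
$$\psi_\lambda(x)=2^j\psi_r(2^jx-k),\qquad \lambda=(j,r,k)\in\mathbb Z\times\{1,\dots,M\}\times\mathbb Z^2 .$$
This system is a *wavelet basis* if it is a Riesz basis, that is, if $\Psi:a\mapsto\sum_\lambda a_\lambda\psi_\lambda$ is an isomorphism from $\ell^2$ onto $L^2(\mathbb R^2)$. It is *localized* if
$$\int_{\mathbb R^2}|x|^2|\psi_r(x)|^2dx<\infty,\qquad 1\le r\le M. \tag{1}$$
Let $\theta(\xi)\in\mathbb R/\pi\mathbb Z$ be the orientation of the line through $0$ and $\xi$. The system has *aperture at most* $\alpha\in(0,\pi)$ if each $\widehat\psi_r$ vanishes almost everywhere outside a double cone $\{|\theta(\xi)-\theta_r|\le\alpha/2\}$. This condition bears on the wavelets rather than on periodic filters, so it excludes all aliasing into other orientations.

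The coefficients of a white noise with unit spectral density have covariance matrix $\Gamma=\Psi^*\Psi$. Let $A$ and $B$ be the best constants in $AI\le\Gamma\le BI$, and let $\kappa=B/A$. Analysis in the dual basis gives the covariance $\Gamma^{-1}$, hence the same $\kappa$. We study
$$K(\alpha)=\inf\{\kappa:\ \text{localized wavelet bases of aperture at most }\alpha\}.$$

For $0<\sigma\le\pi$, Bernstein's sampling constant is
$$\Lambda(\sigma)=\sup_g\ \sup_{t\in\mathbb R}|g(t)|,$$
where $g$ ranges over the real-valued finite sums $\sum_k g_ke^{i\omega_kt}$ with $|\omega_k|\le\sigma$ and $|g|\le1$ on $\mathbb Z$. It is nondecreasing in $\sigma$. We need two properties, the first of which is classical.

**Proposition 1.**

(i) If $\sigma<\pi$, then $1<\Lambda(\sigma)\le1/\cos(\sigma/2)$, with equality on the right when $\pi/\sigma$ is an integer. Moreover, $\Lambda(\pi)=\infty$.

(ii) If $1<L<\Lambda(\sigma)$, there are positive integers $N,D$ with $2\pi D/N<\sigma$ and a real-valued $g(t)=\sum_{|k|\le D}g_ke^{2\pi ikt/N}$ such that $|g|\le1$ on $\mathbb Z$ and $\min g<-L$.

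*Proof:* See Appendix A.

## III. Second-Order Moments in a Directional Basis

### A. Lower bound

**Proposition 2.** Consider a localized wavelet basis of aperture at most $\alpha$.

(i) If $\alpha\le\pi/2$, there is $\sigma\in(0,2\alpha)$ such that $\kappa\ge(\Lambda(\sigma)+1)/(\Lambda(\sigma)-1)$.

(ii) If the dual basis is a wavelet basis of aperture at most $\widetilde\alpha$, then $\alpha+\widetilde\alpha>\pi$.

*Proof:* See Appendix B.

No multiresolution structure is assumed. Some decay is needed, since ideal filters give orthonormal bases of arbitrarily small aperture [6], [8]. Part (ii) shows that only one of the two sides, analysis or synthesis, can be sharply directional.

### B. Existence

**Proposition 3.** Let $0<\alpha\le\pi/2$, $1<L<\Lambda(2\alpha)$ and $\varepsilon>0$. There is a wavelet basis of aperture at most $\alpha$ such that:

(i) its dual is a wavelet basis, and the generators of both are real, belong to $\mathcal S_c$ and have spectra avoiding the origin;

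(ii) $(1-1/L)I\le\Gamma\le(1+1/L)I$;

(iii) every column of $\Gamma-I$ and of $\Gamma^{-1}-I$ has $\ell^2$ norm at most $\varepsilon$.

If $\alpha>\pi/2$, there is an orthonormal wavelet basis of aperture at most $\alpha$ satisfying (i).

*Proof:* See Section IV.

### C. Main result

**Proposition 4.** For every $\alpha\in(0,\pi/2]$,
$$K(\alpha)=\frac{\Lambda(2\alpha)+1}{\Lambda(2\alpha)-1}, \tag{2}$$
the right-hand side being $1$ at $\alpha=\pi/2$. The infimum is unchanged if the primal and dual generators are required to be real and in $\mathcal S_c$. In particular,
$$K(\alpha)\ge\cot^2(\alpha/2),$$
with equality when $\pi/(2\alpha)$ is an integer, and $K(\alpha)\sim4/\alpha^2$ as $\alpha\to0$. A localized orthonormal wavelet basis of aperture at most $\alpha\in(0,\pi)$ exists if and only if $\alpha>\pi/2$.

*Proof:* Prop. 2(i) and the monotonicity of $\Lambda$ give the lower bound in (2). Prop. 3 gives the upper bound as $L\to\Lambda(2\alpha)$. The explicit bound and its equality cases follow from Prop. 1(i). The asymptotic form then follows from the monotonicity of $K$. If $\alpha\le\pi/2$, the constant $\Lambda(\sigma)$ in Prop. 2(i) is finite, so $\kappa>1$ and the basis is not orthonormal. The converse is in Prop. 3. ∎

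## IV. Construction of the Bases

Write $\xi=(\xi_1,\eta)$. We will multiply a real wavelet in $x_1$ by a function of $x_2$ when $\xi_1>0$, and by its complex conjugate when $\xi_1<0$. To obtain narrow cones, we need a basis of $L^2(\mathbb R)$ organized in one-sided frequency bands whose edges move in proportion to $\xi_1$. Such bands can be smoothed once they are closed into a cycle through $\eta=\infty$.

### A. Mixing the band edges

Let $S$ be the cyclic shift of $\mathbb C^N$, $Se_l=e_{l+1}$, and let $0<\delta\le1/10$.

**Proposition 5.** Let $L,N,D$ be as in Prop. 1(ii). There is a $C^\infty$ matrix function $Z$ on $\mathbb R$ such that:

(a) $Z(t)=I$ for $t\ge\delta$, and $Z(t)=S$ for $t\le-\delta$;

(b) $Z(t)$ is a polynomial in $S$ of degree at most $D$;

(c) $(1-1/L)I\le Z(t)^*Z(t)\le(1+1/L)I$.

Such a function also exists for every even $N$, with $D=1$ and $1/L=\cos(\pi/N)$.

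*Proof:* See Appendix C.

From any such *profile* $Z$, we will build a basis satisfying Prop. 3(i)–(ii) whose aperture is at most $\pi D/N$ plus an arbitrarily small amount. Taking $\sigma=2\alpha$ gives $\pi D/N<\alpha$. Taking $N=2$, $D=1$ and $1/L=0$ gives the orthonormal case.

### B. The 1D bases

Let $(V_j)$ be Meyer's multiresolution analysis, with $V_j\subset V_{j+1}$ and real wavelets $w_{j,k}\in\mathcal S_c$ [20]. The space $V_j$ contains every function with spectrum in $[-2^j/3,2^j/3]$, and $w_{j,k}$ has its spectrum in $\{|\eta|\ge2^j/3\}$. Fix a large integer $J$, and let $V$ stand for $V_J$ or $V_{J+1}$.

A *configuration* is a vector of integers $c_1<\dots<c_N$ with gaps at least 10 and $|c_l|\le2^J/3-10$. It defines the bands
$$\Omega_l=[c_l,c_{l+1})\quad(l<N),\qquad \Omega_N=[c_N,\infty)\cup(-\infty,c_1).$$
Let $\mathcal Z_c$ be the operator which multiplies the vector $(\widehat f(c_l+t))_{1\le l\le N}$ by
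$$Z(t)\ \text{ if }0\le t<1/2,\qquad Z(t)S^{-1}\ \text{ if }-1/2<t<0,$$
and leaves the other values of $\widehat f$ unchanged. It commutes with integer translations, maps $V$ onto itself, and satisfies the bounds (c).

A finite family $g=(g_i)$ in $\mathcal S_c$ is *adapted to $(c,Z)$ in $V$* if:

- the integer translates of the functions $f_i=\mathcal Z_c^{-1}g_i$ form an orthonormal basis of $V$;
- each $\widehat f_i$ vanishes outside a single band $\Omega_l$.

The translates of $g$ then form a Riesz basis of $V$ with bounds $1\mp1/L$. By (b), each $g_i$ has its spectrum within distance 1 of an *arc* $[c_l,c_{l+D}]$. When $l+D>N$, this arc means $[c_l,\infty)\cup(-\infty,c_{l+D-N}]$.

We also use the profiles $Z(\cdot/b)$ with $1\le b\le2$. For all of them, $\mathcal Z_c$ only affects frequencies within $2\delta$ of $\mathbb Z$. Since $\sum_k|\widehat f_i(\eta+k)|^2=1$, these frequencies carry an energy $4\delta$ of $f_i$. Hence
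$$\big\|\big((\mathcal Z_c^*\mathcal Z_c)^{\pm1}-I\big)f_i\big\|\le\frac{2\sqrt\delta}{L-1}. \tag{3}$$

A *deformation* is a path of families $g(s)$, $0\le s\le1$, which starts at an adapted family and has three properties:

- each $\widehat g_i(s;\eta)$ is $C^\infty$ in $(s,\eta)$;
- for each $s$, the translates of $g(s)$ form a Riesz basis of $V_{J+1}$ with the same Gram matrix as those of some adapted family;
- the spectrum of each member stays, for all $s$, within distance 5 of a single arc of the initial configuration.

**Proposition 6.**

(i) Adapted families exist for every configuration.

(ii) Let $g$ be adapted to $(c,Z)$ in $V_{J+1}$, and let $h$ be adapted to $(c,Z)$ or $(c,Z(\cdot/2))$ in $V_{J+1}$. A deformation leads from $g$ to $h$, up to reordering the members of $h$ and translating them by integers.

(iii) With the same $g$, let the configuration $c'$ differ from $c$ by $\pm1$ in one entry. Two successive deformations lead from $g$ to a family adapted to $(c',Z)$.

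*Proof:* See Appendix D.

In the variable $x_1$, we use a variant of Meyer's basis with many bands per octave.

**Proposition 7.** Let $Q$ be a positive even integer. There are real functions $u_m\in\mathcal S_c$, $Q\le m<2Q$, and $v\in\mathcal S_c$ such that:

(i) the functions $u_{j,m,k}(x)=2^{j/2}u_m(2^jx-k)$ form an orthonormal basis of $L^2(\mathbb R)$;

(ii) $u_m$ has its spectrum in $\{\frac m2-\frac1{10}\le|\xi|\le\frac{m+1}2+\frac15\}$, and the interval $I_m=(\frac m2+\frac1{10},\frac{m+1}2-\frac15)$ meets the spectrum of no basis function except the $u_{0,m,k}$;

(iii) the functions $v(\cdot-k/(2Q))$ form an orthonormal basis of the closed span of the scales $j\le0$, and $v$ has its spectrum in $[-Q-1,Q+1]$.

*Proof:* See Appendix E.

### C. Extension to the 2D case

We now prove Prop. 3.

*1) Moving the edges over one octave.* Put
$$\tau_l=\tan\Big(-\frac\pi2+\Big(l-\frac12\Big)\frac\pi N\Big),\qquad 1\le l\le N,$$
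and fix an integer $a>\sum_l(|\tau_l|+2)$. Take a large integer $P$, set $Q=2aP$, and then take $J$ large. Define
$$c_l=\lfloor P\tau_l\rfloor,\qquad c^{(p)}_l=\lfloor pc_l/P\rfloor\quad(P\le p\le2P).$$
Then $c^{(P)}=c$, $c^{(2P)}=2c$ and $|c_l^{(p)}-p\tau_l|\le3$. One passes from $c^{(p)}$ to $c^{(p+1)}$ by at most $a-1$ unit changes of one entry. All the vectors met are configurations when $P$ and $J$ are large.

Choose $g$ adapted to $(c,Z)$ in $V_J$, and set
$$g^{\rm in}=g\cup\{w_{J,k}:0\le k<2^J\},\qquad g^{\rm out}=\{\sqrt2\,g_i(2\cdot-k):k=0,1\}.$$
In $V_{J+1}$, the first family is adapted to $(c,Z)$. By dilation, the second is adapted to $(2c,Z(\cdot/2))$.

Start from $g^{\rm in}$ and apply Prop. 6(iii) repeatedly. The passage from $c^{(p)}$ to $c^{(p+1)}$ takes at most $2a-2$ deformations. Assign them in order to the indices $2ap\le m<2a(p+1)$, and fill the remaining indices with constant deformations. For the very last index, $m=2Q-1$, use instead Prop. 6(ii) to reach $g^{\rm out}$.

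Reparametrize the $m$th deformation smoothly as $g^m(\xi_1)$, constant on each side of a compact subinterval of $I_m$. Define real generators by
$$\widehat\psi_{m,i}(\xi_1,\eta)=\widehat u_m(\xi_1)\,\widehat g^{\,m}_i(\xi_1;\eta)\quad(\xi_1>0),\qquad \widehat\psi_{m,i}(-\xi)=\overline{\widehat\psi_{m,i}(\xi)}, \tag{4}$$
and add the generators
$$v\big(x_1-k_1/(2Q)\big)\,w_{J+1,k_2}(x_2),\qquad 0\le k_1<2Q,\quad 0\le k_2<2^{J+1}. \tag{5}$$
All of them belong to $\mathcal S_c$ and have spectra avoiding the origin.

*2) Basis property.* For $\xi_1\in[\frac m2,\frac{m+1}2]$, let $G(\xi_1)$ consist of the integer translates of $g^m(\xi_1)$ and of all $w_{j',k}$ with $j'\ge J+1$. This is a Riesz basis of $L^2(\mathbb R)$ with bounds $1\mp1/L$. Extend $G$ to all $\xi_1>0$ by letting $G(2\xi_1)$ be the image of $G(\xi_1)$ under $f\mapsto\sqrt2f(2\cdot)$.

At each common endpoint of two intervals, both definitions give the same set of functions. At $\xi_1=Q$, this follows from the choice of $g^{\rm in}$ and $g^{\rm out}$. The intervals are ordered like $\mathbb Z$, so we can match the labels successively and index all the $G(\xi_1)$ by one set $\mathcal I$. Let $G(-\xi_1)$ be the complex conjugate of $G(\xi_1)$.

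Regard $G(\xi_1)$ as a synthesis operator on $\ell^2(\mathcal I)$. Let $\mathcal G$ map $F\in L^2(\mathbb R;\ell^2(\mathcal I))$ to the function whose partial Fourier transform in $x_1$ is $G(\xi_1)F(\xi_1)$. Then $\mathcal G$ is an isomorphism onto $L^2(\mathbb R^2)$, and
$$(1-1/L)I\le\mathcal G^*\mathcal G\le(1+1/L)I.$$
By Prop. 7(ii), $G$ is described by $g^m$ on the whole positive spectrum of $u_m$. Therefore $\mathcal G$ maps the orthonormal basis $\{\widehat u_{j,m,k}\otimes e_\iota:\iota\in\mathcal I\}$ onto the union of two systems:

- the wavelet system generated by (4);
- the orthonormal system $\{u_{j,m,k}\otimes w_{j',k'}:j'\ge j+J+1\}$.

By Prop. 7(iii), the wavelet system generated by (5) is another orthonormal basis of the closed span of the second system. Substituting it is a unitary change of coefficients. Thus (4)–(5) generate a wavelet basis satisfying Prop. 3(ii).

*3) Dual basis and correlations.* The dual basis is obtained by replacing $\mathcal G$ with $(\mathcal G^*)^{-1}$, that is, each $G(\xi_1)$ with its dual. This leaves the $w_{j',k}$, $j'\ge J+1$, unchanged. It multiplies $\widehat g^{\,m}$ by the inverse of its periodized Gram matrix, which is smooth in $(\xi_1,\eta)$. The dual generators thus again have the form (4)–(5), which proves (i).

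By (3), each column of $(G(\xi_1)^*G(\xi_1))^{\pm1}-I$ has norm at most $2\sqrt\delta/(L-1)$. Integrating the squared norm against $|\widehat u_{j,m,k}|^2$ gives the same bound for the columns of $\Gamma^{\pm1}-I$ associated with (4). Those associated with (5) vanish. Choosing $\delta$ small proves (iii).

*4) Aperture.* Finally, replace each generator $\psi$ by the $a$ functions $\sqrt a\,\psi(x_1,ax_2-k)$, $0\le k<a$. This is a unitary change of variables on the whole system, so (i)–(iii) persist. A spectral point $(\xi_1,\eta)$ now has slope $a\eta/\xi_1$.

Consider (4) with $2ap\le m<2a(p+1)$. On the half $\xi_1>0$ of its spectrum, $\xi_1=ap+O(1)$, and $\eta$ lies within $O(1)$ of one arc $[p\tau_l,p\tau_{l+D}]$. The constants depend only on $N$ and $a$. Hence the orientations lie in an arc of length $\pi D/N+O(1/P)$. The other half of the spectrum has the same orientations.

For (5), the slopes have modulus at least $2^{J+1}/(3Q+3)$, so the aperture tends to 0 as $J\to\infty$. This completes the proof. ∎

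## V. Examples

For even $N$, the second part of Prop. 5 gives an explicit profile. The resulting bases have $\kappa\le\cot^2(\pi/(2N))$ and aperture at most $\pi/N+O(1/P)$. Some exact values of (2), rounded, are listed in Table I.

**Table I.** Optimal condition number of the white noise covariance.

| $\alpha$ | 90° | 45° | 30° | 22.5° | 15° |
|---|---|---|---|---|---|
| $K(\alpha)$ | 1 | 5.83 | 13.93 | 25.27 | 57.70 |

The dual-tree transform of [1] is a tight frame with bound 2. Its covariance is singular and satisfies $(\Gamma-I)^2=I$, so every column of $\Gamma-I$ has norm 1. In Prop. 3, this norm is at most $\varepsilon$.

This has a direct meaning for denoising. Suppose that a fixed finite set $\mathcal K$ of coefficients is kept and synthesized with the dual basis. The expected noise energy in the result is
$$\operatorname{tr}\big(\Gamma_{\mathcal K}(\Gamma^{-1})_{\mathcal K}\big)\le(1+\varepsilon)^2|\mathcal K|,$$
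where the subscript denotes a principal submatrix and the bound follows from the Cauchy–Schwarz inequality. An orthonormal basis gives $|\mathcal K|$.

## VI. Conclusion

Arbitrarily sharp directional selectivity is compatible with critical sampling and rapid spatial decay. At apertures of a right angle or less, it forces the noise coefficients to be correlated, and (2) gives the optimal conditioning exactly.

The construction has not been optimized for computation. It uses many generators, and a small $\varepsilon$ in Prop. 3 is obtained through sharp frequency transitions, hence spatially wide wavelets. Designs with few generators and short filters remain to be found.

## Appendix A: Proof of Proposition 1

(i) Let $g$ be a nonzero admissible sum and let $\mu=\sup|g|$. The Bernstein–Szegő inequality for functions of exponential type [11] states that $g'^2+\sigma^2g^2\le\sigma^2\mu^2$. Hence $\arccos(\pm g/\mu)$ is $\sigma$-Lipschitz. Every real number is within $1/2$ of an integer, so $1\ge\mu\cos(\sigma/2)$.

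If $\pi/\sigma$ is an integer at least 2, the function $\cos(\sigma(t-1/2))/\cos(\sigma/2)$ gives equality. Monotonicity then gives $\Lambda>1$ everywhere. The multiples of $\sin\pi t$ show that $\Lambda(\pi)=\infty$.

(ii) Suppose that the assertion fails. By homogeneity and a change of sign,
$$|g(t)|\le L\sup_{\mathbb Z}|g| \tag{6}$$
for every real trigonometric polynomial with integer period and angular frequencies in $(-\sigma,\sigma)$.

Let $g$ be a real Schwartz function whose angular frequencies lie in a compact subset of $(-\sigma,\sigma)$. By Poisson summation, (6) applies to $\sum_kg(\cdot+kN)$. Letting $N\to\infty$ gives (6) for $g$.

Fix $t$. The Hahn–Banach theorem in $c_0(\mathbb Z)$ provides real numbers $\gamma_k$ with $\sum|\gamma_k|\le L$ and $g(t)=\sum\gamma_kg(k)$ for all these $g$. Thus $\sum\gamma_ke^{ik\omega}=e^{it\omega}$ for $|\omega|<\sigma$, and by continuity for $|\omega|\le\sigma$. This gives $\Lambda(\sigma)\le L$, a contradiction.

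## Appendix B: Proof of Proposition 2

Let $E_r$ be the projection of $\ell^2$ on the coefficients of the $r$th generator, and fix real representatives $\theta_r$. Let $\mathcal M_{r,t}$ be the Fourier multiplier with symbol
$$h_r(\theta)\,e^{2it(\theta-\theta_r)},\qquad |\theta-\theta_r|\le\pi/2,$$
where $h_r$ is smooth, equals 1 for $|\theta-\theta_r|\le\alpha/2$, and vanishes near $|\theta-\theta_r|=\pi/2$. Define
$$\Psi_t=\sum_r\mathcal M_{r,t}\Psi E_r,\qquad U_t=\sum_re^{2it\theta_r}E_r.$$
Both are norm continuous in $t$. Let $\mathcal B$ be the unitary multiplier with symbol $e^{2i\theta(\xi)}$. Then
$$\Psi_kU_k=\mathcal B^k\Psi,\qquad k\in\mathbb Z. \tag{7}$$

**Claim.** For some $t\in[0,1]$, the operator $\Psi_t$ is not bounded below.

*1) The claim implies the proposition.* Let $\alpha\le\pi/2$. Where the open cones of $\psi_r$ and $\psi_{r'}$ overlap, the difference $(\theta-\theta_r)-(\theta-\theta_{r'})$ lies in $(-\alpha,\alpha)$ and is fixed modulo $\pi$. It is therefore a constant $d_{rr'}$. Put $d_{rr'}=0$ if the open cones are disjoint. For a unit vector $a\in\ell^2$,
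$$F(t)=\|\Psi_ta\|^2=\sum_{r,r'}e^{2itd_{rr'}}\langle\Psi E_ra,\Psi E_{r'}a\rangle .$$
This is a real trigonometric sum whose frequencies are bounded by some $\sigma\in(0,2\alpha)$ independent of $a$. By (7), $A\le F\le B$ on $\mathbb Z$. Hence
$$F(t)\ge\frac{A+B}2-\Lambda(\sigma)\frac{B-A}2,\qquad t\in\mathbb R.$$
By the claim, the right-hand side is not positive. This is (i).

For (ii), suppose that $\alpha+\widetilde\alpha\le\pi$, and define $\widetilde\Psi_t$ from the dual basis in the same way. The differences of angles on overlaps are again constants $d'_{rr'}$. Biorthogonality gives $\widetilde\Psi_t^*\Psi_t=\sum_re^{2itd'_{rr}}E_r$. This operator is unitary, so every $\Psi_t$ is bounded below, contrary to the claim.

*2) Compactness.* Write $X\equiv Y$ when $X-Y$ is compact. Let $\varphi\in C_c^\infty(\mathbb R^2\setminus\{0\})$ act by multiplication. Let $\Phi$ be the diagonal operator with entries $\varphi(2^{-j}k)$ for $j\ge0$ and $0$ for $j<0$. We show that
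$$\varphi\Psi_t\equiv\Psi_t\Phi. \tag{8}$$
We may assume that $\varphi$ is real and nonzero.

First, $\varphi\mathcal M_{r,t}\equiv\mathcal M_{r,t}\varphi$. Indeed, in the Fourier domain the commutator has a kernel bounded by $C|\widehat\varphi(\xi-\zeta)|\min(1,|\xi-\zeta|/|\xi|)$. Its part with $|\xi|\le R$ is Hilbert–Schmidt, and the rest has norm $O(1/R)$ by Young's inequality. It therefore suffices to prove (8) for $t=0$.

The scales $j<0$ give a Hilbert–Schmidt contribution, because
$$\sum_{j<0}\sum_k\|\varphi\psi_{(j,r,k)}\|^2=\int\sum_{j<0}|\varphi(2^{-j}y)|^2\sum_k|\psi_r(y-k)|^2\,dy<\infty.$$
Here the first sum under the integral is bounded with bounded support, and the second is locally integrable.

Let $\Psi^+$ be the restriction of $\Psi$ to the scales $j\ge0$, and fix $\epsilon>0$. Let $P_m$ be multiplication by the indicator of $\{m\epsilon\le\varphi<(m+1)\epsilon\}$. Let $P'_m$ be the corresponding spectral projection of $\Phi$. Only finitely many of these projections are nonzero.

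If $|m-m'|\ge2$, the operator $P_m\Psi^+P'_{m'}$ only involves pairs with $|x-2^{-j}k|\ge\rho=\epsilon/\|\nabla\varphi\|_\infty$, where $x$ or $2^{-j}k$ belongs to the support of $\varphi$. For fixed $y=2^jx-k$, the latter condition leaves $O(4^j)$ values of $k$. The squared Hilbert–Schmidt norm is thus at most
$$C\sum_r\sum_{j\ge0}4^j\int_{|y|\ge2^j\rho}|\psi_r(y)|^2dy\le\frac{C'}{\rho^2}\sum_r\int|y|^2|\psi_r(y)|^2dy,$$
which is finite by (1).

Now $\varphi\Psi^+-\Psi^+\Phi$ is within $2\epsilon\|\Psi\|$ of $\epsilon\sum_{m,m'}(m-m')P_m\Psi^+P'_{m'}$. By orthogonality, the terms with $|m-m'|=1$ have total norm at most $2\epsilon\|\Psi\|$. The other terms are compact. Letting $\epsilon\to0$ proves (8).

*3) An index which must vanish.* Suppose that the claim fails. The semi-Fredholm index of $\Psi_t$ is then constant on $[0,1]$, so all the $\Psi_t$ are invertible. By (7),
$$T_t=\Psi_tU_t\Psi^{-1}$$
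is a continuous path of invertible operators from $I$ to $\mathcal B$. By (8), $T_t$ and $T_t^{-1}$ commute with every such $\varphi$ modulo compact operators.

Identify $\mathbb R^2$ with $\mathbb C$, and write $x=3+e^{s+i\phi}$. Define the isometry
$$\mathbf vf=\big(\cos\beta(s)\,f,\ e^{i\phi}\sin\beta(s)\,f\big)$$
from $L^2(\mathbb R^2)$ into $L^2(\mathbb R^2)^2$, and put $T^\flat=\mathbf v^*(T\oplus T)\mathbf v$.

The entries of $\mathbf v\mathbf v^*-\operatorname{diag}(0,1)$ belong to $C_c^\infty(\mathbb R^2\setminus\{0\})$. Hence $T_t^\flat(T_t^{-1})^\flat\equiv I\equiv(T_t^{-1})^\flat T_t^\flat$. So $T_t^\flat$ is a continuous path of Fredholm operators starting at $I$, and $\mathcal B^\flat$ has index 0.

*4) Computation of the index.* Identify $L^2(\mathbb R^2)$ with $\bigoplus_{m\in\mathbb Z}L^2(\mathbb R,ds)$, where channel $m$ consists of the functions $(2\pi)^{-1/2}e^{-s}h(s)e^{im\phi}$. We have $\mathcal B\partial=\bar\partial$. For $f=h(s)e^{im\phi}$ with $h\in C_c^\infty(\mathbb R)$,
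$$\partial f=\tfrac12e^{-s}(h'+mh)e^{i(m-1)\phi},\qquad \bar\partial f=\tfrac12e^{-s}(h'-mh)e^{i(m+1)\phi}.$$
The functions $h'+mh$ are dense in $L^2(\mathbb R)$. Thus $\mathcal B$ maps channel $m-1$ to channel $m+1$ by the Fourier multiplier
$$b_m(\omega)=\frac{i\omega-m}{i\omega+m},\qquad b_0=1,$$
whose winding number is $-\operatorname{sign}m$. Between the same channels, $\mathcal B^\flat$ acts as
$$\cos\beta\;b_m\cos\beta+\sin\beta\;b_{m+1}\sin\beta. \tag{9}$$

Each $b_m-1$ is a convolution with a function in $L^1\cap L^2$. Replacing $\cos\beta$ and $\sin\beta$ by the indicators of $s<0$ and $s>0$ therefore changes (9) by a Hilbert–Schmidt operator. What remains is a direct sum of two Wiener–Hopf operators.

Krein's theorem [18] states that a Wiener–Hopf operator with nonvanishing symbol in $1+\widehat{L^1}$ is Fredholm, with index equal to the winding number up to a sign. This sign is opposite for the two half-lines. So (9) has index $\pm(\operatorname{sign}(m+1)-\operatorname{sign}m)$, with a sign independent of $m$.

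The kernel and cokernel of $\mathcal B^\flat$ split over the channels. Its index is thus $\pm2$, which contradicts Step 3 and proves the claim.

## Appendix C: Proof of Proposition 5

Let $g$ be given by Prop. 1(ii), and put $L'=-\min g>L$. For $0\le s\le1$, the function $1+sg/L'$ is nonnegative. By the Fejér–Riesz theorem, it equals $|p_s(e^{2\pi it/N})|^2$ for a unique polynomial $p_s$ of degree at most $D$ with $p_s(0)>0$ and no zero in the open unit disc. Uniqueness, compactness and Hurwitz's theorem show that $p_s$ is continuous in $s$. Write
$$p_s(z)=p_s(0)\prod_{k=1}^D\big(1-\overline{\zeta_k(s)}\,z\big),\qquad|\zeta_k(s)|\le1.$$
Roots depending on one real parameter can be labelled continuously [19, Ch. II, §5], so we take the $\zeta_k$ continuous. Since $1+g/L'$ vanishes somewhere, we may assume that $|\zeta_1(1)|=1$. Put
$$q_s(z)=p_s(0)\big(z-\zeta_1(s)\big)\prod_{k=2}^D\big(1-\overline{\zeta_k(s)}\,z\big).$$
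Then $|q_s|=|p_s|$ on the unit circle, $p_0=1$, $q_0=z$ and $q_1=-\zeta_1(1)p_1$.

Follow $p_s$ from $s=0$ to $1$, rotate the phase to reach $q_1$, and follow $q_s$ back to $s=0$. This gives a continuous path of polynomials $h$ of degree at most $D$, from $1$ to $z$, with $\big||h|^2-1\big|\le1/L'$ at the $N$th roots of unity. Since $L'>L$, it can be approximated by a smooth path with the same ends, constant near them, for which the bound is $1/L$. The matrices $h(S)$, suitably parametrized, define $Z$.

For even $N$, use $h(z)=\cos s+e^{i\pi/N}z\sin s$, $0\le s\le\pi/2$, followed by a phase rotation. At $z=e^{2\pi ik/N}$,
$$|h|^2=1+\sin2s\,\cos\big((2k+1)\pi/N\big),$$
which differs from 1 by at most $\cos(\pi/N)$.

## Appendix D: Proof of Proposition 6

The *fiber* of $f$ at $\omega\in\mathbb R/\mathbb Z$ is the vector $f[\omega]=\sum_{\eta\in\omega+\mathbb Z}\widehat f(\eta)e_\eta$ of $\ell^2(\omega+\mathbb Z)$. The fibers of $V$ form finite-dimensional spaces $V[\omega]$, which depend smoothly on $\omega$ and contain the $e_\eta$ with $|\eta|\le2^J/3$. The integer translates of a finite family form an orthonormal basis of $V$ exactly when its fibers form an orthonormal basis of almost every $V[\omega]$.

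(i) Let $Y_l[\omega]$ be the image under $\mathcal Z_c$ of the vectors of $V[\omega]$ supported in $\Omega_l$. Give it the inner product which makes this map isometric. Away from $\omega=0$, both the space and the inner product are smooth.

For $|t|<1/2$, the space $Y_l[t]$ is the orthogonal sum of two parts. The first consists of the vectors of $V[t]$ which are supported in $\Omega_l$ and vanish at all the points $c_k+t$. The second is spanned by the unit vector
$$\sum_kZ(t)_{k,l}\,e_{c_k+t}.$$
This formula holds for both signs of $t$: when $t<0$, the band $\Omega_l$ contains $c_{l+1}+t$ (indices modulo $N$), and $Z(t)S^{-1}e_{l+1}=Z(t)e_l$. Both parts are smooth across $t=0$.

Thus $Y_l$ is a smooth Hermitian vector bundle over the circle. The adapted families are exactly the unions of smooth orthonormal frames of $Y_1,\dots,Y_N$. They exist because complex vector bundles over the circle are trivial.

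(ii) Use the constant profile $Z$, or the profiles $Z(\cdot/(1+s))$, according to the case. Each $Y_l$ becomes a smooth, trivial Hermitian bundle over $[0,1]\times\mathbb R/\mathbb Z$. In a unitary trivialization, the frames given by $g$ and $h$ are two loops in a unitary group.

Translating one member of $h$ by $k$ multiplies its fiber by $e^{-2\pi ik\omega}$. We can thus make the determinants of the two loops have the same winding number. The loops are then smoothly homotopic. Doing this for each $l$ gives the deformation.

(iii) Suppose first that $c'_l=c_l+1$. For $\nu\in\mathbb R$, define
$$X_\nu e_\eta=\cos\beta(\eta-\nu)\,e_\eta+\sin\beta(\eta-\nu)\,e_{\eta+1},$$
$$\widehat y_\nu(\eta)=e^{i\pi(\eta-\nu)}\sin\beta(\eta-\nu)\cos\beta(\eta-\nu-1).$$
On each fiber, $X_\nu$ is an isometry whose range is the orthogonal complement of the unit vector $y_\nu[\omega]$. Indeed, at most one point $\eta$ of the fiber lies within $1/10$ of $\nu$. If there is one, $y_\nu[\omega]$ is a unimodular multiple of $\sin\beta(\eta-\nu)e_\eta-\cos\beta(\eta-\nu)e_{\eta+1}$. Otherwise, it is a unimodular multiple of the basis vector skipped by $X_\nu$.

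Put $\nu_0=c_l+1/2$ and $\nu_1=c_l-1/2$. For $\nu$ between these values, define on each fiber
$$R_\nu=X_\nu X_{\nu_0}^*+y_\nu[\omega]\,y_{\nu_0}[\omega]^*.$$
This operator is unitary and smooth in $(\nu,\omega)$, and $R_{\nu_0}=I$. It is the identity on the frequencies outside $[c_l-1,c_l+2]$, so it preserves $V$.

The function $y=y_{\nu_0}$ is fixed by $\mathcal Z_c$ and is a unit section of $Y_l$. Its orthogonal complement in $Y_l$ is a trivial bundle, so $y$ belongs to an adapted family $h$. The path $R_\nu h$ is a deformation. We check that $Rh$ is adapted to $(c',Z)$, where $R=R_{\nu_1}$.

For $|t|\le\delta$, the operator $R$ sends $e_{c_l+t}$ to $e_{c_l+1+t}$, sends $e_{c_l+1+t}$ to a unimodular multiple of $e_{c_l+t}$, and fixes the other basis vectors. On the remaining fibers, $\mathcal Z_c=\mathcal Z_{c'}=I$. Hence $R\mathcal Z_c=\mathcal Z_{c'}R$. It remains to see that each $R\mathcal Z_c^{-1}h_i$ has its spectrum in one band of $c'$.

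Let $H_b^-$ and $H_b^+$ be the spaces of functions with spectrum to the left and to the right of $b$. Let $\mathcal Y_\nu$ be the closed span of the integer translates of $y_\nu$. The definitions give
$$X_{\nu_0}H^-_{c_l}=H^-_{c_l},\qquad X_{\nu_0}H^+_{c_l}=H^+_{c_l}\ominus\mathcal Y_{\nu_0},$$
$$X_{\nu_1}H^-_{c_l}=H^-_{c_l+1}\ominus\mathcal Y_{\nu_1},\qquad X_{\nu_1}H^+_{c_l}=H^+_{c_l+1}.$$
So $R$ maps $H^-_{c_l}\oplus\mathcal Y_{\nu_0}$ onto $H^-_{c_l+1}$, and its orthogonal complement onto $H^+_{c_l+1}$.

Since $R$ acts only near $c_l$, it sends $y$ and the functions of band $l-1$ (modulo $N$) into the new band $l-1$. It sends the remaining $\mathcal Z_c^{-1}h_i$ of band $l$, which are orthogonal to $\mathcal Y_{\nu_0}$, into the new band $l$. The other bands are fixed. Thus $Rh$ is adapted.

By (ii), a first deformation leads from $g$ to $h$, up to reordering and integer translations, which commute with $R_\nu$. The path $R_\nu h$ is the second. If $c'_l=c_l-1$, exchange the roles of $c$ and $c'$, use (ii) to reach the end of the path, and run it backwards.

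## Appendix E: Proof of Proposition 7

Let $\beta_m=\beta$ for $m<2Q-1$, and let $\beta_{2Q-1}=\beta(\cdot/2)$. Define
$$\rho_m(\xi)=\sin\beta\big(\xi-\tfrac m2\big)\cos\beta_m\big(\xi-\tfrac{m+1}2\big),\qquad \widehat u_m(\xi)=i^{m+1}\rho_m(\xi)+(-i)^{m+1}\rho_m(-\xi).$$
Property (ii) follows by inspection. Also $\sum_k|\widehat u_m(\xi+k)|^2=1$, so the translates of $u_m$ are orthonormal.

Their closed span consists of the functions $f$ whose spectrum lies in that of $u_m$ and which satisfy one condition in each transition zone. Namely, $(\widehat f(e+t),\widehat f(-e+t))$ must be proportional to

- $\big(\sin\beta(t),\,(-1)^{m+1}\cos\beta(t)\big)$ at the lower edge $e=m/2$;
- $\big(\cos\beta_m(t),\,(-1)^{m+1}\sin\beta_m(t)\big)$ at the upper edge $e=(m+1)/2$.

At the common edge of two consecutive bands, the two vectors form an orthonormal basis of $\mathbb C^2$. This includes the edge $e=Q$ between two octaves, where, since $Q$ is even, they are $(\cos\beta(t/2),\sin\beta(t/2))$ and $(\sin\beta(t/2),-\cos\beta(t/2))$. The band spaces at all scales are therefore orthogonal and sum to $L^2(\mathbb R)$, which is (i).

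The scales $j\le0$ span the functions with spectrum in $[-Q-\frac15,Q+\frac15]$ which satisfy the upper edge condition at $e=Q$. Hence (iii) holds with
$$\widehat v(\xi)=(2Q)^{-1/2}\cos\beta\big((|\xi|-Q)/2\big).$$
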